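# Optimal cooling dynamics of a Fermi gas with bosons in tunable double wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Species-selective traps keep the heat capacity of a Bose coolant large, but they do not lift the Pauli suppression of its heat exchange with a Fermi gas. We show that both obstacles are removed by holding the bosons in double wells whose tunnel splitting is lowered along with the temperature. For thermalized fermions $T/T_F$ then falls exponentially rather than as $1/t$, with a finite number of bosons and no evaporation. Its limiting value scales as $r^{1/2}$ instead of $r^{1/3}$, where $r$ is the ratio of the loss rate to the collision rate. Both laws are optimal for weakly coupled coolants. We also prove the $r^{1/2}$ law for collisionless fermions and, up to a logarithm, for arbitrary fermion-fermion collisions.

---

Weak-coupling superfluidity and many other phases expected in atomic Fermi gases require very small values of the degeneracy parameter $\theta=T/T_F$. Sympathetic cooling by a Bose gas is one of the main routes to this regime [1]. Presilla and Onofrio showed that a two-color trap, which confines the bosons more weakly than the fermions, preserves the heat capacity of the coolant during evaporation [2]. Assuming a common temperature for the two species, they predicted $\theta\simeq0.02$. Later work refined the matching of heat capacities and considered decompression of the coolant [3–5]. A species-selective trap has recently produced $\theta\simeq0.024$ in a $^6$Li-$^{166}$Er mixture [6].

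Heat capacity, however, is not the ultimate limit [7]. Particle loss creates holes in the Fermi sea [8], and the resulting heat must be removed by Pauli-blocked collisions. Carr, Bourdel, and Castin studied this balance for an ideal, inexhaustible condensate at zero temperature [9]. For thermalized fermions they found $\theta\propto1/t$ down to a floor $\theta\propto r^{1/3}$, and the same exponent holds in harmonic traps with unequal frequencies [10]. For collisionless fermions they obtained $\theta\propto r^{0.44}$ numerically.

In this Letter we improve on these laws by using the species-selective potential to control the excitation spectrum of the coolant, and we prove that the resulting exponents are optimal. The idea of a two-level refrigerant whose splitting follows the temperature is borrowed from nuclear demagnetization, where a square-root dependence on the heat leak is familiar [11]. It also underlies Zeeman and demagnetization cooling of nondegenerate gases [12], and a refrigerator model for which $\dot T\propto-T^{3/2}$ was obtained in a Fermi gas [13]. Our contribution is a schedule for a finite Bose coolant, the matching lower bounds, and a treatment that does not assume thermal fermions.

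To see what limits the heat exchange, consider $N_f$ fermions of one spin state in a box, together with $N_b$ bosons of density $n_b$. We set $k_B=1$ and count fermion states with $dn=\nu_F(\epsilon/E_F)^{1/2}d\epsilon$, where $\nu_F=3N_f/2E_F$. In the usual ergodic approximation, the occupation $f=f(\epsilon)$ obeys

$$
\partial_tf=\int dn'\,\big[W(\epsilon',\epsilon)f'(1-f)-W(\epsilon,\epsilon')f(1-f')\big]-\gamma f+I_{ff}. \tag{1}
$$

Here $f'=f(\epsilon')$ and $\gamma$ is the loss rate. The term $I_{ff}$ stands for any fermion-fermion collisions that conserve number and energy and preserve $0\le f\le1$.

The golden rule gives $W=\Gamma w/\nu_F$. The function $w$ is the dynamic structure factor per boson, $S(\mathbf k-\mathbf k',\omega)$, at energy transfer $\omega=\epsilon-\epsilon'$, averaged over the directions of $\mathbf k$ and $\mathbf k'$. For an interspecies scattering length $a$,

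$$
\Gamma=4\pi a^2(1+m_f/m_b)^2\,n_bv_F,\qquad r=\gamma/\Gamma .
$$

All our results are statements about Eq. (1), which presupposes a large box, $k_F|a|\ll1$, and collisional widths small compared with $T$.

Let $U$ be the energy of the fermions above their ground state. We define $\theta$ for any $f$ by $U=(\pi^2/4)N_fE_F\theta^2$, which gives $T/T_F$ for a degenerate thermal gas. If $Q$ is the power delivered to the bosons, then $\dot U=\frac25\gamma N_fE_F-\gamma U-Q$. Since $N_fE_F\propto e^{-5\gamma t/3}$,

$$
\frac{d\theta^2}{dt}=\frac{8\gamma}{5\pi^2}+\frac23\gamma\theta^2-\frac{4Q}{\pi^2N_fE_F}. \tag{2}
$$

We first take $f$ to be a Fermi-Dirac distribution, as in [2,10], and work to leading order in $\theta$ and $\gamma t$. Then $w=w(\omega)$ is evaluated on the Fermi surface, and $\int d\epsilon\,f(\epsilon)[1-f(\epsilon-\omega)]=\omega/(e^{\omega/T}-1)$. Equation (2) becomes

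$$
\frac{d\theta^2}{dt}=\frac{6\Gamma}{\pi^2}\Big(\frac{4r}{15}-\theta^2\Phi\Big),\qquad
\Phi=\int_{-\infty}^{\infty}d\omega\,w(\omega)\,\varphi(\omega/T), \tag{3}
$$

with $\varphi(x)=x^2/(e^x-1)$.

The function $\varphi$ is negative for $x<0$ and has its maximum, $0.648$, at $x=1.594$. Hence $\Phi\le0.648Z$, where $Z$ is the largest value taken during the protocol by the inelastic weight $\int_0^\infty w\,d\omega$. For uncorrelated bosons $Z\le1$. Whatever the state of the coolant, $\theta^2$ therefore decays at a rate of at most $0.394Z\Gamma$, and from an initial value $\theta_0$ one has

$$
\theta(t)\ge\min\{\theta_0,\ 0.64\,(r/Z)^{1/2}\}. \tag{4}
$$

Freely moving bosons fall far short of this bound. Since $\varphi(-x)\le-\varphi(x)$ for $x>0$, we have $\Phi\le\int_0^\infty d\omega\,[w(\omega)-w(-\omega)]\varphi$. The angular average is $\int_0^{2k_F}q\,dq/2k_F^2$.

For an ideal Bose gas at any temperature, with dispersion $e_p=\hbar^2p^2/2m_b$, the difference $S(q,\omega)-S(q,-\omega)$ is at most the average of $\delta(\omega-e_{\mathbf p+\mathbf q}+e_{\mathbf p})$ over the bosons. The integral $\int_0^\infty q\,dq$ of this average equals $m_b/\hbar^2$. For a Bogoliubov condensate with chemical potential $\mu_b$, the integral is smaller by a factor $e_q/(e_q+\mu_b)$. In both cases $w(\omega)-w(-\omega)\le m_b/4m_fE_F$, so that

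$$
\Phi\le\frac{\zeta(3)}2\frac{m_b}{m_f}\,\theta,\qquad
\theta(t)\ge\min\Big\{\theta_0,\ \Big[\frac{8\,m_f\,r}{15\,\zeta(3)\,m_b}\Big]^{1/3}\Big\}. \tag{5}
$$

Moreover, $1/\theta$ grows at most linearly in time. The thermal results of [9] saturate these bounds. Compressing the fermions or diluting the bosons changes $\Gamma$ but not the exponents.

The slowdown sets in below $\theta\sim m_f/m_b$, where typical recoil energies exceed $T$. This is consistent with the constant thermalization time observed in [6] for $0.06\le\theta\le0.18$ and $m_f/m_b=0.036$.

To keep the energy transfer comparable to $T$, let each boson occupy its own symmetric double well, with minima a distance $d$ apart. Such arrays are obtained from two standing waves [14], here chosen to act on the bosons only [15]. We retain the lowest doublet, with splitting $\Delta$ and upper-state population $p$, and treat different double wells as independent. The inelastic part of $w$ is

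$$
w=B\,\big[(1-p)\,\delta(\omega-\Delta)+p\,\delta(\omega+\Delta)\big]. \tag{6}
$$

For narrow wells, with $\mathbf q=\mathbf k-\mathbf k'$,

$$
B=\Big\langle\sin^2\frac{\mathbf q\cdot\mathbf d}{2}\Big\rangle=\frac12\Big(1-\frac{\sin kd}{kd}\,\frac{\sin k'd}{k'd}\Big).
$$

A finite well width inserts a positive form factor in the average.

Raising the barrier lowers $\Delta$ exponentially while $B$ stays finite. By parity, it causes no transitions within the doublet. A small initial population $p_0$ is thus obtained by starting from equilibrium at $\Delta\gg T$ and lowering $\Delta$ faster than collisions act. Afterwards

$$
N_b\Delta\,\dot p=Q,\qquad
\theta^2\Phi=B\frac{\Delta^2}{E_F^2}\Big[\frac{1-2p}{e^{\Delta/T}-1}-p\Big]. \tag{7}
$$

We now give a cooling schedule that needs no feedback. Choose $x>0$ and $p_*>p_0$ such that $F=x^2[(1-2p_*)/(e^x-1)-p_*]$ is positive, and put

$$
\kappa=\frac{6BF}{\pi^2}\,\Gamma,\qquad \theta_\infty^2=\frac{4r}{15BF}.
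$$

For $\theta_0>\theta_\infty$, ramp the splitting as $\Delta(t)=xE_F\vartheta(t)$, with $\vartheta$ defined in Eq. (8). Our main result is that

$$
\theta^2(t)\le\vartheta^2(t)\equiv\theta_\infty^2+(\theta_0^2-\theta_\infty^2)\,e^{-\kappa t} \tag{8}
$$

at all times for which

$$
p_0+\frac{\pi^2N_f}{4xN_b}\,(2\theta_0+\kappa t\,\theta_\infty)\le p_* . \tag{9}
$$

To prove this, suppose first that $p\le p_*$, and note that $F>0$ implies $p_*<1/2$. The bracket in Eq. (7) increases with $T$ and decreases with $p$. Whenever $\theta\ge\vartheta$ we therefore have $\theta^2\Phi\ge BF\vartheta^2$, and Eq. (3) gives $d(\theta^2-\vartheta^2)/dt\le0$. Hence Eq. (8) holds for as long as $p\le p_*$.

It remains to bound $p$. From Eqs. (3) and (7),

$$
\dot p=\frac{\pi^2N_f}{4xN_b}\,\frac{\kappa\theta_\infty^2-d\theta^2/dt}{\vartheta}.
$$

Since $\vartheta\ge\theta_\infty$, the term $\kappa\theta_\infty^2/\vartheta$ integrates to at most $\kappa t\,\theta_\infty$. For the other term we integrate by parts, using $\theta\le\vartheta$ and $\dot\vartheta<0$:

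$$
-\int_0^t\frac{d\theta^2}{\vartheta}=\theta_0-\frac{\theta^2(t)}{\vartheta(t)}+\int_0^t\frac{\theta^2}{\vartheta^2}\,|\dot\vartheta|\,dt'<2\theta_0 .
$$

Thus $p$ stays strictly below the left side of Eq. (9), and cannot reach $p_*$ while that condition holds. This completes the proof.

The floor is approached at $\kappa t\sim\ln(1/r)$, when $\kappa t\,\theta_\infty$ is vanishingly small. A fixed number of bosons, of order $\theta_0N_f$, therefore suffices for arbitrarily small $r$, and none is evaporated. If $p_0$ and $\theta_0N_f/N_b$ are small, we may take $p_*\to0$ and $x=1.594$. This gives $\kappa\to0.394B\Gamma$ and $\theta_\infty\to0.64(r/B)^{1/2}$. Both general bounds are then saturated with $Z=B$, including their numerical coefficients.

As an illustration, take a $^6$Li-$^{23}$Na mixture starting from the final value of [2], $\theta_0=0.02$, with $p_0=0$. Let $d=266$ nm and $k_Fd=2.45$, with one boson per volume $2d^3$. Then $N_b=2N_f$ and $T_F=3.4\ \mu$K. For $|a|=4$ nm we have $\Gamma\simeq830\ \mathrm{s}^{-1}$, and a lifetime of 120 s gives $r=10^{-5}$. Narrow wells would have $B=0.47$, and we use $B=0.35$ to allow for their width.

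The choice $x=1.4$, $p_*=0.05$ gives $F=0.479$ and $\theta_\infty=4.0\times10^{-3}$, and satisfies Eq. (9) at $\kappa t=4$. A ramp of $\Delta/h$ from 2.0 to 0.48 kHz therefore yields $\theta\le4.8\times10^{-3}$ in less than 50 ms. By Eq. (5), free sodium atoms at the same density could never cool below $10^{-2}$, even if held at zero temperature.

This estimate assumes that the tilt of each double well is small compared with $\Delta$. It also omits light scattering and technical noise. An additional heating power $P$ replaces $r$ by $r+5P/(2\Gamma N_fE_F)$, and here it equals hole heating at about 11 nK/s per fermion. On the other hand, isolating the bosons suppresses boson-boson-fermion recombination, an important source of holes in a condensate [3].

The two benefits sought in [2], a large heat capacity and good thermometry, are both retained. The heat capacities are

$$
C_b=N_b\,p(1-p)\ln^2\frac{1-p}{p},\qquad C_f=\frac{\pi^2}{2}N_f\theta .
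$$

The power $Q$ never becomes negative, because at $Q=0$ the population is stationary while $\Delta/T$ decreases. Hence $N_b\Delta(0)\,p\ge U(0)-U(t)$. It follows that $C_b$ stays finite and $C_b/C_f$ grows as $1/\theta$. At the end of the example, $p\ge0.016$ and $C_b/C_f>20$. Counting the excited bosons gives their temperature with relative statistical error $C_b^{-1/2}$, and the slope $\dot p$ gives the fermion temperature through Eq. (7).

The Fermi-Dirac form assumed so far is not guaranteed. Collisions among fermions slow down as $\theta^2$, and are negligible in a polarized gas. We therefore return to the full Eq. (1), restricted to energies below twice the initial Fermi energy. We consider $r\to0$ at a fixed initial distribution, and times $\gamma t\le1$. Below, $c$ and $C$ denote positive constants that are independent of $r$ and $t$ and may change from line to line.

Put $\xi=\epsilon-E_F$, and let $h=f$ for $\xi>0$ and $h=1-f$ for $\xi<0$. Then $U=\int dn\,|\xi|h$. The number $D$ of particles above $E_F$ equals the number of holes below it. These holes carry an energy of at least $D^2/2\nu_F$, so

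$$
D\le3N_f\theta . \tag{10}
$$

The square-root bound holds for any distribution. Upward transitions only heat the gas, and for a downward transition

$$
(\xi-\xi')f(1-f')\le\max(\xi,0)\,f+\max(-\xi',0)\,(1-f').
$$

Therefore $Q\le\Gamma_mU$, where $\Gamma_m$ is the largest unblocked rate of downward transitions out of a state above $E_F$, or into a state below it. For all the coolants considered here, $\Gamma_m\le C\Gamma$. Equation (2) gives

$$
\theta(t)\ge\min\{\theta_0,\ 0.40\,(\gamma/\Gamma_m)^{1/2}\}. \tag{11}
$$

The ideal condensate of [9] cannot attain this scaling. We show that for $I_{ff}=0$ and $m_b\ne m_f$ it obeys

$$
\theta^2(t)\ge c\,r\ln(1/r). \tag{12}
$$

In that model $w=m_b/2\hbar^2kk'$ for $|m_b-m_f|/(m_b+m_f)<k'/k<1$, and $w=0$ otherwise. Thus $W\le A=C\Gamma/N_f$ whenever $\epsilon\ge E_F/2$. Fix $t$ and put $M=3N_f(t)\theta(t)$. By Eq. (11) we may enlarge $A$ by a constant factor so that $AM^2\ge\gamma N_f(0)$. We may also assume $2M<D(0)$, since otherwise $\theta(t)\ge c$. In particular $\gamma\le AM$.

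While $D\le2M$, we have $\dot D\ge-AD^2-\gamma D\ge-5AM^2$. Since $D(t)\le M$, it follows that $D\le2M$ throughout the preceding interval of length $\tau=1/5AM$, and that $t>\tau$. At most $M/5$ fermions are lost in this interval.

Now take $M/\nu_F\le s\le E_F/2$, and let $H$ be the number of holes below the energy $E_F(t)-s$. There are more than $N_f/3$ states below this energy. During the interval, at most $\nu_Fs+11M/5\le4\nu_Fs$ fermions lie above it. Hence

$$
\dot H\ge\gamma(N_f/3-H)-4A\nu_Fs\,H\ge\gamma N_f/3-5A\nu_Fs\,H .
$$

Because $5A\nu_Fs\,\tau\ge1$, at time $t$ we have $H\ge c\,rN_fE_F/s$. Inserting this in $U\ge\int H\,ds$ gives $\theta^2\ge c\,r\ln(1/4\theta)$, which implies Eq. (12). The local exponent of $[r\ln(1/r)]^{1/2}$ is $0.43$ at $r=10^{-3}$, which suggests an origin for the value $0.44$ fitted in [9].

Double wells do better if their splittings are spread out, for instance by varying the barrier height across the array. We adopt the reservoir idealization of [9], in which excited bosons are removed and depletion is neglected. Then $w=B\rho(\omega)$, where $\rho$ is the normalized distribution of splittings. We take it to be supported on $\Delta_0<\omega<\Delta_1$, with $\Delta_0=E_Fr^{1/2}$ and a fixed $\Delta_1<E_F/2$. For sufficiently small $\theta_0$, independent of $r$, we prove two results.

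If $\rho=1/L\omega$, with $L=\ln(\Delta_1/\Delta_0)$, then for arbitrary $I_{ff}$ and $\gamma t\ll1$,

$$
\theta^2(t)\le\theta_0^2\,e^{-c\Gamma t/L}+C\,rL . \tag{13}
$$

If $\rho\propto\omega^{-1/2}$ and $I_{ff}=0$, then with $t_1=r^{-1/4}/\Gamma$,

$$
\frac1{t_1}\int_{t_1}^{2t_1}\theta^2\,dt\le C\,r . \tag{14}
$$

Both follow from one inequality. Let $\psi(\xi)=\mathrm{sgn}(\xi)|\xi|^{1/2}$. For $\Delta_0<\omega<\Delta_1$ let $K$ be either $B$ or $B(\psi-\psi')/\sqrt\omega$, and let $K=0$ otherwise. We claim that for every $f$ with $\theta$ below some constant,

$$
J\equiv\iint_{\epsilon>\epsilon'}dn\,dn'\,K\,f(1-f')\ge c\,\nu_FU-C(\nu_F\Delta_0)^2 . \tag{15}
$$

The factor $B$ is bounded away from zero when the upper energy exceeds $\Delta_1/2$. Within their support, both kernels therefore exceed a constant $K_0>0$ on three sets of pairs:

1. Pairs on opposite sides of $E_F$. Here $\psi-\psi'\ge\sqrt\omega$.
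2. Pairs on the same side, where the state farther from $E_F$ has $2\Delta_0<|\xi|\le\Delta_1$ and the nearer one lies within $|\xi|/4$ of $E_F$. Here $\psi-\psi'\ge\sqrt\omega/2$.
3. Pairs on the same side, where the farther state has $|\xi|>\Delta_1$ and $\Delta_1/2<\omega<\Delta_1$. Here $\psi-\psi'\ge\omega/(2|\xi|^{1/2})\ge c\sqrt\omega$.

Replace $K$ by $\min(K,K_0)$, which can only lower $J$. Writing $f$ in terms of $h$ gives exactly

$$
J=\int dn\,\lambda h-\iint_{\rm same}dn\,dn'\,Khh'+\iint_{\rm opposite}dn\,dn'\,Khh' ,
$$

where $\lambda(\xi)$ is the integral of $K$ over the states between $\xi$ and the Fermi level.

Sets 2 and 3 give $\lambda\ge c\nu_F|\xi|$ for $|\xi|>2\Delta_0$, so the first term is at least $c\nu_FU-C(\nu_F\Delta_0)^2$. The same-side integral is at most $K_0D^2$.

Opposite-side pairs have total weight $\iint hh'=D^2$ and first moment $\iint\omega hh'=DU$. Those with $\omega>\Delta_1$ therefore weigh at most $DU/\Delta_1$, and those with $\omega<\Delta_0$ weigh at most $C(\nu_F\Delta_0)^2$. By set 1, the last term is at least

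$$
K_0\big[D^2-DU/\Delta_1-C(\nu_F\Delta_0)^2\big].
$$

The terms in $D^2$ cancel. By Eq. (10), $K_0DU/\Delta_1$ is absorbed into $c\nu_FU$ when $\theta$ is small. This proves Eq. (15). The smallness condition persists for $\gamma t\ll1$, since $Q\ge0$ and Eq. (2) give $\theta^2\le\theta_0^2+C\gamma t$.

For $\rho=1/L\omega$ we have $Q=\Gamma J/L\nu_F$ with $K=B$. Equations (2) and (15) then give $d\theta^2/dt\le C\gamma-c\Gamma\theta^2/L$, which is Eq. (13). The collisions $I_{ff}$ do not enter, because they conserve $U$.

For $\rho\propto\omega^{-1/2}$ we follow $\Psi=\int dn\,|\xi|^{1/2}h$ instead. Each collision lowers $\Psi$ by $\psi-\psi'$, so collisions reduce it at a rate of at least $\Gamma J/(2\nu_F\Delta_1^{1/2})$, with the second kernel. Loss raises it at a rate of at most $\gamma N_fE_F^{1/2}$. The drift of the Fermi level adds at most $\frac12|\dot E_F|\int dn\,|\xi|^{-1/2}\le C\gamma N_fE_F^{1/2}$. If $y$ is $\Psi$ in units of the initial $N_fE_F^{1/2}$, Eq. (15) gives

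$$
\dot y\le\Gamma\,(Cr-c\,\theta^2). \tag{16}
$$

The Cauchy-Schwarz inequality gives $\Psi^2\le2DU$, and so $y\le C\theta^{3/2}$. Thus $\dot y\le\Gamma(Cr-cy^{4/3})$, which implies $y\le C\max\{r^{3/4},(\Gamma t)^{-3}\}$. In particular $y(t_1)\le Cr^{3/4}$. Integrating Eq. (16) from $t_1$ to $2t_1$ and using $y\ge0$ yields Eq. (14).

Table I collects these results. For thermalized fermions the gain over free bosons is a power of $r$, with explicit constants. For collisionless fermions we have proved a logarithmic gain, which closes the gap to the general bound. The constants in Eqs. (13) and (14) are not optimized, and we do not claim a numerical advantage at present loss rates in those cases.

| Fermions | Quantity | Free bosons | Double wells | Bound for any coolant |
|---|---|---|---|---|
| Thermalized | $\Gamma t$ needed to reach $\theta$ | $1/\theta$ [9] | $\ln(1/\theta)$ | $\gtrsim\ln(1/\theta)$ |
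| Thermalized | Lowest $\theta$ | $r^{1/3}$ [9,10] | $r^{1/2}$ | $\gtrsim r^{1/2}$ |
| Collisionless | Lowest $\theta$ | $\gtrsim[r\ln(1/r)]^{1/2}$ | $r^{1/2}$ | $\gtrsim r^{1/2}$ |
| Arbitrary $I_{ff}$ | Lowest $\theta$ | — | $\lesssim[r\ln(1/r)]^{1/2}$ | $\gtrsim r^{1/2}$ |

**Table I.** Scaling laws within Eq. (1) as $r\to0$. The last column applies to coolants whose inelastic collision rate is at most of order $\Gamma$. The double wells form a finite, closed coolant in the first two rows, and an ideal reservoir in the last two.

In conclusion, the $1/t$ and $r^{1/3}$ laws of sympathetic cooling come from the recoil spectrum of a freely moving coolant. Bosons in tunable double wells keep both their heat capacity and their thermal contact with a normal Fermi gas as it cools. They reach the shortest cooling time and the lowest temperature that weak collisions allow for thermalized fermions at a given inelastic rate. To go below the $r^{1/2}$ law one must leave the kinetic description (1), for example by exchanging particles with a second Fermi gas [16].

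---

[1] R. Onofrio, Phys. Usp. **59**, 1129 (2016).

[2] C. Presilla and R. Onofrio, Phys. Rev. Lett. **90**, 030404 (2003).

[3] R. Côté, R. Onofrio, and E. Timmermans, Phys. Rev. A **72**, 041605(R) (2005).

[4] M. Brown-Hayes, Q. Wei, C. Presilla, and R. Onofrio, Phys. Rev. A **78**, 013617 (2008).

[5] S. Choi, R. Onofrio, and B. Sundaram, Phys. Rev. A **84**, 051601(R) (2011).

[6] K. Karpov, J. Auch, E. Heidt, F. Kiesel, A. De Martino, and C. Groß, arXiv:2607.15616.

[7] L. D. Carr and Y. Castin, Phys. Rev. A **69**, 043611 (2004).

[8] E. Timmermans, Phys. Rev. Lett. **87**, 240403 (2001).

[9] L. D. Carr, T. Bourdel, and Y. Castin, Phys. Rev. A **69**, 033603 (2004); see Eqs. (28), (29), (33), and (37)–(39) of arXiv:cond-mat/0305441.

[10] Z. Idziaszek, L. Santos, and M. Lewenstein, Europhys. Lett. **70**, 572 (2005).

[11] F. Pobell, *Matter and Methods at Low Temperatures*, 3rd ed. (Springer, Berlin, 2007).

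[12] G. Ferrari, Eur. Phys. J. D **13**, 67 (2001); M. Fattori *et al.*, Nature Phys. **2**, 765 (2006).

[13] A. Levy, R. Alicki, and R. Kosloff, Phys. Rev. E **85**, 061126 (2012).

[14] J. Sebby-Strabley *et al.*, Phys. Rev. A **73**, 033605 (2006); S. Fölling *et al.*, Nature **448**, 1029 (2007).

[15] L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A **75**, 053612 (2007).

[16] C. Grenier, A. Georges, and C. Kollath, Phys. Rev. Lett. **113**, 200601 (2014).
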